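\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy
\title[The optimal error term for Fourier interpolation]{The optimal error term in the density theorem for Fourier interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulikov proved that the nodes of a Fourier interpolation formula satisfy $n_\Lambda(R_1)+n_M(R_2)\ge 4R_1R_2-C\log^2(4R_1R_2)$. We improve the error term to $C\log(4R_1R_2)$ for most radii, with an exponential bound for the size of the exceptional set. We then construct a formula which shows that our estimate is sharp, and that $\log^2$ is the optimal error term if no radii are excluded.
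\end{abstract}
\maketitle

\section{Introduction}

A Fourier interpolation formula recovers a function $f$ from samples of $f$ and of its Fourier transform $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$:
\begin{equation}\label{formula}
f(x)=\sum_{\lambda\in\Lambda}f^{(r(\lambda))}(\lambda)a_\lambda(x)+\sum_{\mu\in M}\hat f^{(k(\mu))}(\mu)b_\mu(x).
\end{equation}
Here $\Lambda,M\subset\R$ are multisets. Throughout the paper the $m$ copies of a point carry the derivatives of orders $0,\dots,m-1$, and vanishing on a multiset is understood with multiplicities. We write $n_\Lambda(R)=|\Lambda\cap[-R,R]|$. In the formula of Radchenko and Viazovska \cite{RV} both multisets consist of the points $\pm\sqrt m$, $m\ge1$, and a double point at the origin, so that $n_\Lambda(R)+n_M(R)=4\lfloor R^2\rfloor+4$.

Kulikov \cite{K} showed that no formula can use much fewer nodes. Let us call \eqref{formula} \emph{admissible} if it holds for all $f\in C_c^\infty(\R)$ and $x\in\R$, and for some $L$ we have
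\[
k(\mu)\le L,\qquad |b_\mu(x)|\le L(1+|x|)^L(1+|\mu|)^L,\qquad n_M(R)\le R^L\ \text{ for large }R.
\]
No growth condition is imposed on $\Lambda$ or $a_\lambda$. Define the \emph{deficit}
\[
\Delta(R_1,R_2)=\max\{0,\ 4R_1R_2-n_\Lambda(R_1)-n_M(R_2)\}.
\]
By Kulikov's theorem every admissible formula satisfies
\begin{equation}\label{old}
\Delta(R_1,R_2)\le C\log^2(4R_1R_2),\qquad R_1,R_2>1.
\end{equation}
The preprint version of \cite{K} has the exponent $2+\eps$. The bound \eqref{old} is the published one, and it is the best we know of (see also the introduction of \cite{BBRSS}). Our main result says that the deficit is typically bounded by a single logarithm.

\begin{theorem}\label{main}
For every admissible formula there is $C>0$ with the following property. Let $R_1,R_2>1$ and $D=4R_1R_2$, and let $0<H_i\le R_i/2$ satisfy $H_1H_2\ge\log D$. Then
\begin{equation}\label{exp}
\int_0^1\exp\left(\frac{\Delta(R_1-tH_1,R_2-tH_2)}{C\log D}\right)dt\le2.
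\end{equation}
\end{theorem}

Note that \eqref{exp} is trivial for bounded $D$. Taking $H_i=R_i/2$ and using Chebyshev's inequality we obtain the following.

\begin{corollary}\label{cor}
For all $R_1,R_2>1$ and $s>0$ the inequality
\[
n_\Lambda(tR_1)+n_M(tR_2)\ge 4t^2R_1R_2-Cs\log(4R_1R_2)
\]
holds for all $t\in[\frac12,1]$ outside a set of measure at most $e^{-s}$.
\end{corollary}

For $s=\log(2D)$ the inequality holds at some $t\ge1-1/D$, and \eqref{old} follows since the counting functions are monotone. The corollary also excludes nodes which \eqref{old} permits. For example, there is no admissible formula with $\Lambda=M=\{\pm\sqrt{m+\omega(m)}\}$ if $\omega(m)/\log m\to\infty$.

One would like to remove the exceptional set, or at least to lower the exponent in \eqref{old}. Our second theorem shows that neither is possible.

\begin{theorem}\label{sharp}
There exist an admissible formula, a sequence $T_j\to\infty$ and a constant $C$ such that for all $j$ and all $0\le s\le\frac12\log T_j$ we have
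\begin{equation}\label{spike}
n_\Lambda(R)+n_M(R)\le4R^2-(s-C)\log T_j,\qquad T_j\le R\le T_j+e^{-s}\sqrt{\log T_j}.
\end{equation}
In particular $\Delta(T_j,T_j)\ge(\frac12-o(1))\log^2T_j$. The formula holds for all Schwartz functions, all its nonzero nodes are simple, and $n_\Lambda(R)+n_M(R)=O(R^2)$. The functions $a_\lambda,b_\mu$ are continuous, and their uniform norms grow at most polynomially in $\lambda$ and $\mu$.
\end{theorem}

Thus \eqref{old} has the optimal order. Taking $H_1=H_2=2\sqrt{\log T_j}$ and $R_1=R_2=T_j+H_1$, we see that $\log D$ in the denominator of \eqref{exp} cannot be replaced by $o(\log D)$, and that the exponential decay of the exceptional set cannot be improved. Letting $s\to\infty$ slowly in \eqref{spike}, we see that the hypothesis $H_1H_2\ge\log D$ is of the right order too.

As in \cite{K}, we prove Theorem \ref{main} by counting dimensions. If there are too few nodes in $[-R_1,R_1]$ and $[-R_2,R_2]$, then some function from a large test space is annihilated by all of them and is almost invisible to the other nodes. The test functions in \cite{K} are concentrated in these two intervals up to a large negative power of $D$. This costs $O(\log^2D)$ dimensions \cite{KRD}, and the loss is unavoidable \cite{K2}. We instead adapt the test functions to the nodes near the endpoints, by means of an extremal problem of Fekete type. Theorem \ref{sharp} is proved by exchanging a sparse set of the Radchenko--Viazovska nodes for new ones. Small perturbations of these nodes were studied earlier by Ramos and Sousa \cite{RS}.

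Let us also mention a classical analogue. A square of the logarithm appears in the discrepancy bounds of Erd\H{o}s \cite{E} and Blatt \cite{B} for zeros of polynomials, and the sharp form of these bounds is due to Totik \cite{T}. The use of conjugate functions in such problems, which we adopt in Lemma \ref{fekete}, goes back to Ganelius \cite{G}.

\section{Weighted Fekete points}

From now on $C$ and $c$ denote positive absolute constants which may change from line to line. We write $\T$ for the unit circle and $\|P\|=\max_\T|P|$. Multiplicities are allowed to be infinite. We will use Zygmund's theorem \cite[Ch.~VII, Theorem 2.11]{Z}: if $u$ is a real $2\pi$-periodic function with $|u|\le1$, then its conjugate function satisfies $\int_0^{2\pi}e^{|\tilde u|}\le C$.

\begin{lemma}\label{fekete}
Let $N\ge8$ be an integer, let $0<\eps\le1/N$ and let $\Gamma\subset\T$ be a multiset. There exist $d\in\{0,\dots,N\}$, points $y_1,\dots,y_d\in\T$, polynomials $P_1,\dots,P_d$ of degree less than $N$, and a function $w\ge0$ with $\int_0^\pi e^{cw}\le C$ such that the following holds.
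\begin{enumerate}[{\rm(i)}]
\item $P_i(y_j)=\delta_{ij}$ and $\|P_j\|\le8$.
\item For each $\gamma\in\Gamma$, either all $P_j$ vanish at $\gamma$ with at least its multiplicity, or $|P_j(z)|\le120\eps$ for all $j$ and all $z\in\Cm$ with $|z-\gamma|\le N^{-3}$.
\item For $0<\theta<\pi$ we have $d+|\Gamma\cap\{e^{it}:|t|\le\theta\}|\ge N\theta/\pi-w(\theta)\log(1/\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=1-N^{-2}$. A configuration consists of points $\zeta_1,\dots,\zeta_N\in\T$, not necessarily distinct, some of which are marked. We require that the marked points form a sub-multiset of $\Gamma$. The weight of a configuration with $m$ marked points is
\[
\eps^{-m}\prod_{i<j}|1-\rho\zeta_i\bar\zeta_j|.
\]
Fix a configuration whose weight is at least half of the supremum, and put
\[
G(z)=\prod_{i=1}^N(1-z\bar\zeta_i),\qquad G_j(z)=\frac{G(z)}{1-z\bar\zeta_j}.
\]
The factors of the weight which involve $\zeta_j$ have product $|G_j(\rho\zeta_j)|$. Replace $\zeta_j$ by an arbitrary unmarked point and compare the weights. Since $\max_{|z|=\rho}|G_j|\ge\rho^N\|G_j\|\ge\frac12\|G_j\|$, we get
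\begin{equation}\label{extremal}
|G_j(\rho\zeta_j)|\ge\tfrac14\|G_j\|\ \text{ if $\zeta_j$ is unmarked},\qquad |G_j(\rho\zeta_j)|\ge\tfrac\eps4\|G_j\|\ \text{ for all }j.
\end{equation}
Let $\zeta_1,\dots,\zeta_d$ be the unmarked points. Bernstein's inequality gives $|G_j(\zeta_j)-G_j(\rho\zeta_j)|\le\|G_j\|/N$, so $|G_j(\zeta_j)|\ge\frac18\|G_j\|$ for $j\le d$. Hence (i) holds with $y_j=\zeta_j$ and $P_j=G_j/G_j(\zeta_j)$.

Let $\gamma\in\Gamma$. If all copies of $\gamma$ occur among the marked points, then the first alternative of (ii) holds. Otherwise we may replace any $\zeta_j$, $j\le d$, by a marked copy of $\gamma$, which shows that $|G_j(\rho\gamma)|\le2\eps\|G_j\|$. The identity $|1-\rho\zeta|^2=(1-\rho)^2+\rho|1-\zeta|^2$, $\zeta\in\T$, implies that for $|z-\gamma|\le N^{-3}$
\[
|1-z\bar\zeta_i|\le|1-\gamma\bar\zeta_i|+N^{-3}\le(1+2/N)|1-\rho\gamma\bar\zeta_i|.
\]
Therefore $|G_j(z)|\le e^2|G_j(\rho\gamma)|$ and $|P_j(z)|\le16e^2\eps\le120\eps$.

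To prove (iii), consider the function $u=\log(\|G\|/|G|)$, which is nonnegative and harmonic in the unit disc. By \eqref{extremal} and $\|G\|\le2\|G_j\|$ we have $u(\rho\zeta_j)\le\log(8N^2/\eps)\le4\log(1/\eps)$ for all $j$. By Harnack's inequality
\begin{equation}\label{ubound}
0\le u(\rho e^{it})\le C\log(1/\eps)
\end{equation}
whenever $|e^{it}-\zeta_j|\le2(1-\rho)$ for some $j$. The second derivative of $\log|1-\rho e^{it}|$ has the sign of $(1-\rho)^2-\frac12(1+\rho^2)|1-e^{it}|^2$. Thus $u(\rho e^{it})$ is convex in $t$ on each of the remaining arcs, and \eqref{ubound} holds for all $t$.

Let $v(t)=\operatorname{Im}\log G(\rho e^{it})$, where $\log G(0)=0$. This is the conjugate function of $-u(\rho e^{it})$, so by Zygmund's theorem
\[
\int_0^{2\pi}\exp\left(\frac{c|v(t)|}{\log(1/\eps)}\right)dt\le C.
\]
Write $\zeta_j=e^{it_j}$ and let $\mathcal P(t)=(1-\rho^2)/|1-\rho e^{it}|^2$ be the Poisson kernel. Then $2v'(t)=N-\sum_j\mathcal P(t-t_j)$. For $\theta'=\theta-1/N>0$ this gives
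\[
\sum_{j=1}^N\frac1{2\pi}\int_{-\theta'}^{\theta'}\mathcal P(t-t_j)\,dt=\frac{N\theta'}\pi-\frac{v(\theta')-v(-\theta')}\pi.
\]
Every term on the left is at most $1$. It is at most $C(1-\rho)N=C/N$ if $\zeta_j$ lies outside the arc $I=\{e^{it}:|t|\le\theta\}$. At most $d+|\Gamma\cap I|$ of the points $\zeta_j$ lie in $I$. Hence (iii) holds with $w(\theta)=(C+|v(\theta')|+|v(-\theta')|)/\log(1/\eps)$, the case $\theta\le1/N$ being trivial. The bound for $\int e^{cw}$ follows from the Cauchy--Schwarz inequality.
\end{proof}

Next we transfer this lemma to the real line. Let $A\ge2$ be a constant to be chosen in Section \ref{sec:main}, let $D$ be large in terms of $A$, and put
\[
n=\lceil A\log D\rceil,\qquad \ell=\sqrt n.
\]
We say that a function $\varphi$, which may depend on all our parameters, is \emph{negligible} on a set $E\subset\R$ if for every integer $q\ge0$ and all $D\ge D_0(q,A)$
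\[
(1+|x|)^q|\varphi^{(k)}(x)|\le D^{C_q-A},\qquad x\in E,\quad 0\le k\le q,
\]
where $C_q$ depends only on $q$. In particular, $C_q$ does not depend on $A$. If a function is negligible on $\R$, then so is its Fourier transform.

Fix a smooth even probability density $\psi_0$ which is supported on $[-1,1]$ and nonincreasing on $[0,\infty)$. Let $\psi$ be its convolution with $n$ copies of $\ell\,\mathbf 1_{[-1/(2\ell),1/(2\ell)]}$. Then $\psi$ is a smooth even probability density, supported in $(-\ell,\ell)$ and nonincreasing on $[0,\infty)$, so $\max\psi=\psi(0)\ge1/(2\ell)$. For real $|\xi|\ge\ell$ and complex $z$ with $|z-\xi|\le1/\ell$ we have
\[
|\hat\psi(z)|=|\hat\psi_0(z)|\left|\frac{\sin(\pi z/\ell)}{\pi z/\ell}\right|^n\le C\left(\frac{\ell}{\pi|\xi|}\right)^n.
\]
By Cauchy's estimates $\hat\psi$ is negligible on $\{|\xi|\ge\ell\}$.

\begin{lemma}\label{line}
Let $2\ell\le W\le D$ and let $\Gamma\subset\R$ be a multiset. There exist $d\le D^2$, points $s_1,\dots,s_d\in[-2\ell,2\ell]$, smooth functions $g_1,\dots,g_d$ supported in $[-2\ell,2\ell]$, and a function $w\ge0$ with $\int_0^{2\ell}e^{cw}\le C\ell$ such that the following holds.
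\begin{enumerate}[{\rm(i)}]
\item $g_i(s_j)=\delta_{ij}$ and $|g_j|\le8$.
\item Each $g_j$ vanishes on $\Gamma$, and $\hat g_j$ is negligible on $\{|\xi|\ge W\}$.
\item For $0<s\le2\ell$ we have $d+n_\Gamma(s)\ge4Ws-nw(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z(s)=e^{\pi is/(4\ell)}$, $m=\lfloor8\ell(W-\ell)\rfloor$, $N=2m+1$ and $\eps=e^{-n}$. Then $8\le N\le D^2\le1/\eps$. Let $\Gamma'$ consist of the image of $\Gamma\cap[-2\ell,2\ell]$ under $z$ and of all points of $\T$ with negative real part, the latter taken with infinite multiplicity. Apply Lemma \ref{fekete} to $\Gamma'$. For $\theta=\pi s/(4\ell)\le\pi/2$ we have $N\theta/\pi\ge4Ws-9n$, which gives (iii). If $d=0$ we are done, so let $d\ge1$.

Write $y_j=z(s_j)$ with $|s_j|\le4\ell$ and set $Q_j(s)=y_j^mz(s)^{-m}P_j(z(s))$. Let $Z$ be the set of $s\in[-4\ell,4\ell]$ such that $z(s)$ is a point of $\Gamma'$ at which the first alternative of Lemma \ref{fekete}(ii) fails. It contains all $s$ with $2\ell<|s|\le4\ell$. Let $Z'\subset\R$ be the $\frac12N^{-3}$-neighbourhood of $Z$. By the second alternative and Cauchy's estimates, $Q_j$ is negligible on $Z'$. Since $P_j(y_j)=1>120\eps$, we have $s_j\notin Z'$, and in particular $|s_j|\le2\ell$.

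Choose a smooth $\chi:\R\to[0,1]$ which vanishes near $Z$, equals $1$ outside $Z'$ and satisfies $|\chi^{(k)}|\le C_kN^{3k}$. The function $B=\mathbf 1_{[-3\ell,3\ell]}*\psi$ equals $1$ on $[-2\ell,2\ell]$ and is supported in $(-4\ell,4\ell)$. Put $g_j=\chi BQ_j$. This function is supported in $[-2\ell,2\ell]$, satisfies (i) and vanishes on $\Gamma$. The difference $BQ_j-g_j$ is negligible on $\R$. Finally,
\[
\widehat{BQ_j}(\xi)=\sum_{|k|\le m}c_k\hat B\left(\xi-\frac k{8\ell}\right),\qquad |c_k|\le8,\quad \frac m{8\ell}\le W-\ell.
\]
This is negligible on $\{|\xi|\ge W\}$, because $\hat B$, like $\hat\psi$, is negligible on $\{|\xi|\ge\ell\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We first estimate the deficit on a rectangle whose area is comparable to $\log D$.

\begin{proposition}\label{box}
For every admissible formula there is $A\ge2$ such that the following holds for large $D$. Let $h_1,h_2>0$, $h_1h_2=n$, $r_i\ge\max(\frac12,10h_i)$ and $4r_1r_2\le D$. Then there are functions $w_1,w_2\ge0$ with $\int_0^{1/2}e^{cw_i}\le C$ such that
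\[
\Delta(r_1+\tau_1h_1,r_2+\tau_2h_2)\le n\bigl(w_1(\tau_1)+w_2(\tau_2)\bigr),\qquad 0\le\tau_1,\tau_2\le\tfrac12.
\]
\end{proposition}

\begin{proof}
Let $\sigma=\ell/h_1=h_2/\ell$, so that $D^{-1}\le\sigma\le D$. Multiply $\Lambda,r_1,h_1$ by $\sigma$ and divide $M,r_2,h_2$ by $\sigma$. This does not affect the claim, and now $h_1=h_2=\ell$ and $10\ell\le r_i\le D/4$. If a smooth $f$ is supported in $[-D,D]$ and vanishes on the new $\Lambda$, then \eqref{formula} applied to $f(\sigma x)$ gives
\begin{equation}\label{apriori}
\|f\|_\infty\le D^p\sup_{\mu\in M}(1+|\mu|)^p|\hat f^{(k(\mu))}(\mu)|.
\end{equation}
Here the integer $p\ge L$ depends only on the original formula. We have used the bounds for $k$ and $b_\mu$ and the convergence of $\sum(1+|\mu|)^{-L-1}$ over the original $M$.

Put $X=r_1-\ell$ and choose $Y\in(r_2-\ell-1,r_2-\ell]$ so that $4XY\in\Z$. Then $X,Y\ge8\ell$. Let
\[
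\Gamma=\{\lambda-X:\lambda\in\Lambda,\ \lambda>X+\ell\}\cup\{\lambda+X:\lambda\in\Lambda,\ \lambda<-X-\ell\},
\]
and define $\tilde\Gamma$ in the same way from $M$ and $Y$. Lemma \ref{line} for $\Gamma$ and $W=Y$ gives $d,s_j,g_j,w$. For $\tilde\Gamma$ and $W=X-3\ell$ it gives $\tilde d,\tilde s_j,\tilde g_j,\tilde w$. We claim that if $A$ is large enough, then
\begin{equation}\label{count}
n_\Lambda(X+\ell)+n_M(Y+\ell)\ge4XY+d+\tilde d.
\end{equation}

Let $x_m$ run over the $4XY$ points of $\frac1{2Y}\Z\cap[-X,X)$. Let $\kappa$ be a smooth function which equals $1$ on $[-X+3\ell,X-3\ell]$, is supported in $(-X+2\ell,X-2\ell)$ and satisfies $|\kappa^{(k)}|\le C_k$. We use three families of test functions:
\begin{align*}
E_m(x)&=\frac{\sin2\pi Y(x-x_m)}{2\pi Y(x-x_m)}\cdot\frac{\psi(x-x_m)}{\psi(0)},\\
F_j(x)&=g_j(x-X)-g_j(x+X),\\
\tilde F_j(x)&=2i\sin(2\pi Yx)\,\kappa(x)\,\widehat{\tilde g_j}(-x).
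\end{align*}
(Functions of the first kind were also used in \cite{K2}.) All of them are supported in $(-2X,2X)$ and vanish on $\Lambda\setminus[-X-\ell,X+\ell]$. For $E_m$ and $\tilde F_j$ this is clear from their supports, and for $F_j$ it follows from the choice of $\Gamma$. The functions $\hat E_m$ and $\hat F_j$ are negligible on $\{|\xi|\ge Y+\ell\}$. Moreover, by Lemma \ref{line}(ii),
\begin{equation}\label{third}
\widehat{\tilde F_j}(\xi)-\bigl(\tilde g_j(\xi-Y)-\tilde g_j(\xi+Y)\bigr)\ \text{ is negligible on }\R,
\end{equation}
and the function in parentheses vanishes on $M\setminus[-Y-\ell,Y+\ell]$.

Suppose that \eqref{count} fails. Then there is a linear combination
\[
f=\sum_m\alpha_mE_m+\sum_j\beta_jF_j+\sum_j\gamma_j\tilde F_j,
\]
whose largest coefficient has modulus $1$, such that $f$ vanishes on $\Lambda\cap[-X-\ell,X+\ell]$ and $\hat f$ vanishes on $M\cap[-Y-\ell,Y+\ell]$. Thus $f$ vanishes on all of $\Lambda$. There are at most $3D^2$ test functions, so \eqref{apriori} gives
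\begin{equation}\label{small}
\|f\|_\infty\le3D^{p+2+C_p-A}.
\end{equation}

On the other hand, we can recover the coefficients from $f$. Consider the sum of the values of a function over the progression $x_m+2X\Z$, which is contained in $\frac1{2Y}\Z$. For $F_j$ this sum telescopes to zero. For $\tilde F_j$ all its terms are zero. For $E_{m'}$ it equals $\delta_{mm'}$. The progression meets $(-2X,2X)$ at most twice, and therefore $|\alpha_m|\le2\|f\|_\infty$. Next,
\[
f(X+s_j)=\beta_j+\sum_m\alpha_mE_m(X+s_j),
\]
so $|\beta_j|\le3D\|f\|_\infty$. It follows that $\tilde F=\sum_j\gamma_j\tilde F_j$ is bounded by $D^4\|f\|_\infty$, and its Fourier transform by $D^5\|f\|_\infty$. By \eqref{third}, the value of this Fourier transform at $Y+\tilde s_j$ differs from $\gamma_j$ by at most $D^{2+C_0-A}$. For large $A$ we conclude that $\|f\|_\infty\ge\frac12D^{-5}$. Now fix $A$ so large that this contradicts \eqref{small}. This proves \eqref{count}.

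For $s,s'\in[\ell,2\ell]$ add $n_\Gamma(s)+n_{\tilde\Gamma}(s')$ to both sides of \eqref{count}. By Lemma \ref{line}(iii),
\begin{align*}
n_\Lambda(X+s)+n_M(Y+s')&\ge4XY+4Ys+4(X-3\ell)s'-n\bigl(w(s)+\tilde w(s')\bigr)\\
&\ge4(X+s)(Y+s')-n\bigl(40+w(s)+\tilde w(s')\bigr).
\end{align*}
It remains to take $s=\ell+\tau_1\ell$ and $s'=r_2-Y+\tau_2\ell$.
\end{proof}

We now deduce Theorem \ref{main}. We may assume that $D$ is large. Put $\theta=\sqrt{n/(H_1H_2)}\le\sqrt{2A}$. The two ratios $\theta H_i/R_i$ are at most $A$ and their product is $4n/D$, so the smaller one tends to zero as $D\to\infty$. Let $h_i=20A\theta H_i$ for the index with the smaller ratio and $h_i=\theta H_i/(20A)$ for the other index. Then $h_1h_2=n$ and $h_i\le R_i/20$. Hence Proposition \ref{box} applies with $r_i=R_i-t_0H_i$ for every $t_0\in[0,1]$.

Split $[0,1]$ into equal intervals of length $\eta\in[\frac\theta{80A},\frac\theta{40A}]$. On such an interval $[t_0-\eta,t_0]$ we have $R_i-tH_i=r_i+\tau_ih_i$, where $\tau_i=(t_0-t)H_i/h_i$. The variable $\tau_i$ runs linearly over $[0,\eta H_i/h_i]$, and $(40A)^{-2}\le\eta H_i/h_i\le\frac12$. So the mean value of $e^{cw_i(\tau_i)}$ over our interval is at most $CA^2$. Applying the Cauchy--Schwarz inequality and summing over the intervals, we get
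\[
\int_0^1\exp\left(\frac{c\,\Delta(R_1-tH_1,R_2-tH_2)}{2n}\right)dt\le CA^2.
\]
We have $n\le2A\log D$, and $\int_0^1e^{g/K}\le(\int_0^1e^g)^{1/K}$ for $K\ge1$. Choosing $K$ large in terms of $A$ gives \eqref{exp}. \qed

\section{Proof of Theorem \ref{sharp}}

Let $\Nn$ be the set of functionals
\[
f(0),\quad f'(0),\quad\hat f(0),\quad\hat f'(0),\qquad f(\pm\sqrt m),\quad\hat f(\pm\sqrt m),\quad m\ge1.
\]
Let $\Nn_T$ consist of those whose node lies in $[-T,T]$. For a functional $\nu$ with node $t$ put $\br\nu=1+|t|$, and note that $\sum_{\nu\in\Nn}\br\nu^{-3}<\infty$. We use the Radchenko--Viazovska formula in the following form. There are Schwartz functions $e_\nu$ such that for all Schwartz $f$ and all $q\ge0$
\begin{equation}\label{RV}
f(x)=\sum_{\nu\in\Nn}\nu(f)e_\nu(x),\qquad|e_\nu(x)|\le C_q\br\nu^{q+10}(1+|x|)^{-q}.
\end{equation}
Indeed, \cite[Theorem A]{RSt} gives an interpolation formula with nodes $\sqrt m$ for radial Schwartz functions on $\R^d$. Its $m$-th basis functions are Schwartz and are $O_{\beta,d}\bigl((1+m)^{(\beta+d+2)/2}(1+|x|)^{-\beta}\bigr)$ for every $\beta\ge d+2$. We take $\beta=q+5$ and apply it with $d=1$ to the even part of $f$. For the odd part $f_o$ we apply it with $d=3$ to $f_o(|x|)/|x|$, whose Fourier transform is $i\hat f_o(|\xi|)/|\xi|$.

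The next lemma allows us to trade about $\frac12\log^2T$ nodes in $[-T,T]$ for nodes to the right of $T$. In this section we use the notation
\[
n=\log T,\qquad\ell=\sqrt n,\qquad K=\lceil n^2/2\rceil.
\]

\begin{lemma}\label{exchange}
There is a constant $C_*$ with the following property. For every large integer $T$ there are distinct points
\[
y_i\in[T+\tfrac13\ell e^{-i/n},\,T+\ell],\qquad y_i^2\notin\Z,\qquad 1\le i\le K,
\]
and a set $S\subset\Nn_T$ with $|S|\ge K-C_*n$ such that for all complex numbers $v_\nu$
\begin{equation}\label{solve}
\max_{\nu\in S}|v_\nu|\le T^{C_*}\max_i\Bigl|\sum_{\nu\in S}v_\nu e_\nu(y_i)\Bigr|.
\end{equation}
\end{lemma}

\begin{proof}
Put $m_i=\lfloor T\ell e^{-i/n}\rfloor$, $u_i=m_i+\frac14$ and $y_i=(T^2+m_i+\frac12)^{1/2}$. Since $m_i\ge\sqrt T$, we have $u_i/u_{i+1}\ge e^{1/(2n)}$ and $y_i-T=(\frac12+o(1))\ell e^{-i/n}$. Consider the Schwartz functions
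\[
f_j(x)=e^{-\pi(x-T)^2}\frac{\sin\pi(x^2-T^2+m_j)}{\pi(x^2-T^2+m_j)}=\frac12\int_{-1}^1e^{-\pi(x-T)^2+\pi it(x^2-T^2+m_j)}dt.
\]
They vanish at $\pm\sqrt m$ for all integers $m>T^2$, and
\[
f_j(y_i)=\frac{(-1)^{m_i+m_j}e^{-\pi(y_i-T)^2}}{\pi(u_i+u_j)}.
\]
The inverse of the Cauchy matrix $(1/(u_i+u_j))$ has the entries
\[
\frac{4u_iu_j}{u_i+u_j}\,p_ip_j,\qquad p_i=\prod_{k\ne i}\frac{u_i+u_k}{u_i-u_k}.
\]
Here
\[
\log|p_i|\le2\sum_{k\ge1}\log\coth\frac k{4n}\le8n\int_0^\infty\log\coth x\,dx=\pi^2n.
\]
Also $e^{-\pi(y_i-T)^2}\ge T^{-\pi}$. Thus for every unit vector $a\in\Cm^K$ the function $f_a=\sum_ja_jf_j$ satisfies
\begin{equation}\label{leak}
\max_i|f_a(y_i)|\ge T^{-C}.
\end{equation}

Next we make $\hat f_a$ small outside $[-T,T]$. The Fourier transform of $e^{-\pi(x-T)^2+\pi itx^2}$ has modulus at most $e^{-\pi(\xi-tT)^2/(1+t^2)}$. Therefore
\begin{equation}\label{far}
|\hat f_a(\xi)|\le Ke^{-\frac\pi2(|\xi|-T)^2},\qquad|\xi|\ge T.
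\end{equation}
Let $A$ be a large constant and $J=\lceil25A^2n\rceil$. Let $V\subset\Cm^K$ be the space of those $a$ for which $\hat f_a$ vanishes to order $J$ at both points $\pm T$. Its dimension $d$ is at least $K-2J$. Let $a\in V$ be a unit vector. Since $|f_a(x)|\le Ke^{-\pi(x-T)^2}$, the entire function $e^{2\pi iTz}\hat f_a(z)$ is bounded by $Ke^{\pi(\operatorname{Im}z)^2}$. The Schwarz lemma in the discs of radius $eA\ell$ centred at $\pm T$ gives
\[
|\hat f_a(\xi)|\le Ke^{\pi e^2A^2n-J}\le KT^{-A^2},\qquad T\le|\xi|\le T+A\ell.
\]
For $|\xi|\ge T+A\ell$ the right-hand side of \eqref{far} is at most $KT^{-A^2}e^{-(|\xi|-T)^2/2}$. So the terms with $\nu\notin\Nn_T$ contribute at most $T^{C-A^2}$ to the expansion \eqref{RV} of $f_a$, where $C$ does not depend on $A$. Fix $A$ so that this is less than half of the bound in \eqref{leak}.

Let $\mathcal E$ be the matrix $(e_\nu(y_i))$, with columns indexed by $\nu\in\Nn_T$. We have shown that the vector $v(a)=(\nu(f_a))_{\nu\in\Nn_T}$ satisfies $\|\mathcal Ev(a)\|_2\ge T^{-C}$ for every unit vector $a\in V$. Clearly also $\|v(a)\|_2\le T^C$. Hence the $d$-th singular value of $\mathcal E$ is at least $T^{-2C}$. By the singular value decomposition there is a matrix $U$ with $d$ orthonormal rows such that $\|\mathcal Ev\|_2\ge T^{-2C}\|Uv\|_2$ for all $v$.

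We finish with the standard maximal volume argument. Choose a set $S$ of $d$ columns for which the square submatrix $U_S$ has the largest determinant in absolute value. By Cramer's rule the entries of $U_S^{-1}U$ are bounded by $1$. So in the operator norm $\|U_S^{-1}\|=\|U_S^{-1}U\|\le\sqrt{d|\Nn_T|}\le T^2$. Taking $v$ supported on $S$, we obtain \eqref{solve}.
\end{proof}

We now perform this exchange along a sparse sequence of scales. Put $q=C_*+14$. By \eqref{solve} and \eqref{RV}, every $\nu\in S$ satisfies $T^{-C_*}\le C_q\br\nu^{q+10}T^{-q}$. Hence
\begin{equation}\label{escape}
\min_{\nu\in S}\br\nu\to\infty\quad\text{as }T\to\infty.
\end{equation}
For large integers $T_1<T_2<\dots$ let $S_j$ and $Y_j$ be the sets of functionals and points given by Lemma \ref{exchange} with $T=T_j$. We choose the $T_j$ inductively so that $T_{j+1}>2T_j$, the sets $S_j$ are disjoint and contain no functional with node $0$, $\sum_{i<j}|Y_i|\le\log T_j$, and
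\begin{equation}\label{sparse}
T_j^q\max_{y\in Y_j}\sum_{\nu\in S_i}\br\nu^{-13}|e_\nu(y)|\le2^{-i-1},\qquad i\ne j.
\end{equation}
For $i<j$ this inequality holds once $T_j$ is large, because the $e_\nu$ are Schwartz functions. For $i>j$ its left-hand side is at most $CT_j^q\sum_{\nu\in S_i}\br\nu^{-3}$, which by \eqref{escape} is small once $T_i$ is large.

Let $S_\infty=\bigcup_jS_j$. Let $\Nn'$ consist of $\Nn\setminus S_\infty$ and the functionals $f\mapsto f(y)$, $y\in\bigcup_jY_j$. For a Schwartz function $f$ the quantities
\[
\alpha(f)=\sup_{\nu\in S_\infty}\br\nu^{13}|\nu(f)|,\qquad\beta(f)=\sup_{\omega\in\Nn'}\br\omega^{q+13}|\omega(f)|
\]
are finite. For $\nu\in S_j$ we have $\br\nu^{13}T_j^{C_*}\le T_j^q$, so \eqref{solve} and \eqref{RV} give
\[
\br\nu^{13}|\nu(f)|\le T_j^q\max_{y\in Y_j}\Bigl|f(y)-\sum_{\omega\in\Nn\setminus S_j}\omega(f)e_\omega(y)\Bigr|\le C\beta(f)+\tfrac12\alpha(f).
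\]
Here we used the bound in \eqref{RV} for $\omega\notin S_\infty$ and \eqref{sparse} for $\omega\in S_\infty\setminus S_j$. Thus $\alpha(f)\le2C\beta(f)$.

The sequence $(\br\omega^{q+13}\omega(f))_{\omega\in\Nn'}$ belongs to $c_0$. By the Hahn--Banach theorem, for each $\nu\in S_\infty$ there are numbers $c_{\nu\omega}$ such that for all Schwartz $f$
\[
\br\nu^{13}\nu(f)=\sum_{\omega\in\Nn'}c_{\nu\omega}\br\omega^{q+13}\omega(f),\qquad\sum_{\omega\in\Nn'}|c_{\nu\omega}|\le2C.
\]
Substitute this into \eqref{RV} and set $e_\omega=0$ for $\omega\notin\Nn$. We obtain the absolutely convergent formula
\[
f(x)=\sum_{\omega\in\Nn'}\omega(f)\Bigl(e_\omega(x)+\br\omega^{q+13}\sum_{\nu\in S_\infty}c_{\nu\omega}\br\nu^{-13}e_\nu(x)\Bigr).
\]
Its coefficients are continuous and bounded by $C\br\omega^{q+13}$. Its nonzero nodes are simple, and there are $O(R^2)$ nodes in $[-R,R]$. In particular it is admissible.

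It remains to check \eqref{spike}. Let $T=T_j$, $0\le s\le n/2$ and $T\le R\le T+e^{-s}\ell$. We have $y_i>R$ whenever $1\le i<n(s-\log3)$, so at most $K-n(s-2)$ points of $Y_j$ lie in $[-R,R]$. The earlier sets $Y_i$ contribute at most $n$ points and the later ones contribute none. We have removed at least $K-C_*n$ nodes from $[-T,T]$. Therefore
\[
n_\Lambda(R)+n_M(R)\le4R^2+4+n+\bigl(K-n(s-2)\bigr)-(K-C_*n)\le4R^2-(s-C)n.
\]
This completes the proof. \qed

\section{Concluding remarks}

We add two comments on the scope of Theorem \ref{main}.

\begin{enumerate}[{(1)}]
\item One of the radii can be kept fixed. For large $D$ take $H_2=R_2/2$ and $H_1=2R_2^{-1}\log D$. Since $\Delta(R_1,r)\le\Delta(R_1-tH_1,r)+8\log D$ for $r\le R_2$, we get $\Delta(R_1,r)\le(Cs+8)\log D$ for all $r\in[R_2/2,R_2]$ outside a set of measure $e^{-s}R_2$. Here $C$ is the constant from Theorem \ref{main}.

\item In \cite{K} the orders of the derivatives at a node need not be consecutive. Theorem \ref{main} applies to such a formula only after the missing lower derivatives are inserted with zero coefficients, which increases the counting functions. The optimality of \eqref{old} of course holds in that wider class as well.
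\end{enumerate}

Finally, Theorem \ref{sharp} shows that \eqref{exp} is sharp when $H_1H_2$ is comparable to $\log D$. We do not know whether a logarithmic deficit can persist along the much longer segments of Corollary \ref{cor}. Is there an admissible formula with $\Delta(R,R)\ge c\log R$ for all large $R$?

\begin{thebibliography}{99}

\bibitem{BBRSS} D. Berghaus, A. Bondarenko, D. Radchenko, K. Seip and Q. Sun, \emph{The basis functions of Fourier interpolation}, arXiv:2512.18677.

\bibitem{B} H.-P. Blatt, \emph{On the distribution of simple zeros of polynomials}, J. Approx. Theory 69 (1992), 250--268.

\bibitem{E} P. Erd\H{o}s, \emph{On the uniform distribution of the roots of certain polynomials}, Ann. of Math. 43 (1942), 59--64.

\bibitem{G} T. Ganelius, \emph{Sequences of analytic functions and their zeros}, Ark. Mat. 3 (1954), 1--50.

\bibitem{KRD} S. Karnik, J. Romberg and M. A. Davenport, \emph{Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences}, Appl. Comput. Harmon. Anal. 55 (2021), 97--128.

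\bibitem{K} A. Kulikov, \emph{Fourier interpolation and time-frequency localization}, J. Fourier Anal. Appl. 27 (2021), Paper No. 58; arXiv:2005.12836.

\bibitem{K2} A. Kulikov, \emph{Sharp estimates for eigenvalues of localization operators before the plunge region}, arXiv:2603.07407.

\bibitem{RV} D. Radchenko and M. Viazovska, \emph{Fourier interpolation on the real line}, Publ. Math. Inst. Hautes \'Etudes Sci. 129 (2019), 51--81.

\bibitem{RS} J. P. G. Ramos and M. Sousa, \emph{Perturbed interpolation formulae and applications}, Anal. PDE 16 (2023), 2327--2384.

\bibitem{RSt} J. P. G. Ramos and M. Stoller, \emph{Perturbed Fourier uniqueness and interpolation results in higher dimensions}, J. Funct. Anal. 282 (2022); arXiv:2103.12015.

\bibitem{T} V. Totik, \emph{Distribution of simple zeros of polynomials}, Acta Math. 170 (1993), 1--28.

\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

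\end{thebibliography}
\end{document}
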